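\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\caa}{{\mathcal A}}
\newcommand{\cf}{{\mathcal F}}
\newcommand{\cg}{{\mathcal G}}
\newcommand{\crr}{{\mathcal R}}
\newcommand{\ct}{{\mathcal T}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\N}{{\mathbb N}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\bt}{{\mathbf t}}
\newcommand{\tn}{{\rm T}_n}
\newcommand{\hh}{{\mathfrak h}}
\newcommand{\ind}{{\bf 1}}
\newcommand{\Var}{{\rm Var}}

\title[Recovering random trees from their cost functionals]{Recovering large (uniform and simply generated) random trees from their cost functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

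\begin{document}

\begin{abstract}
When the toll of a divide-and-conquer algorithm depends only on the input size, its cost is a function of the multiset of subtree sizes of the recursion tree. Delmas, Dhersin and Sciauveau showed that, for conditioned Galton-Watson trees, this multiset converges to a random measure built on the limiting stable tree. We solve the inverse problem. The Brownian tree is almost surely the only binary continuum tree with its cost functionals. This characterizes its law and gives a converse to the invariance principle. Stable trees of index $\gamma<2$ cannot be recovered from their cost functionals, and neither can their height. In the Catalan model with $n$ leaves we find the threshold for exact recovery. The genealogy of the nodes with at least $k$ leaves above them can be recovered with probability tending to one if $k\gg n/\sqrt{\log n}$, and only with probability tending to zero if $k\ll n/\sqrt{\log n}$.
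\end{abstract}

\maketitle

\section{Introduction}
Large trees from computer science and phylogenetics are usually described by a few numerical indices, and many of these are sums over the nodes of a function of the subtree size. Much is known about the limit laws of such sums. In this paper we ask how much of the tree they retain, when all of them are given.

\subsection{The measure of subtree sizes}
Let $\bt$ be a finite rooted tree with $|\bt|$ nodes, and let $\bt_v$ be the subtree above the node $v$. The cost functional with toll sequence $(b_n)$ is $\sum_{v\in\bt}b_{|\bt_v|}$. Delmas, Dhersin and Sciauveau \cite{dds} gather these functionals in the measure
\[
\caa_\bt=\sum_{v\in\bt}|\bt_v|\,\delta_{|\bt_v|/|\bt|}.
\]
Knowing $\caa_\bt$ is the same as knowing the multiset of subtree sizes. It gives the total path length, the Wiener index, the shape functional and, for full binary trees, the Sackin and cophenetic indices.

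It is proved in \cite{dds} that the rescaled measure of a large conditioned Galton-Watson tree converges to a measure $\Phi_\ct$ attached to the limiting stable tree $\ct$. Its moments $Z_k(\ct)$ are the limits of the power sums $\sum_v|\bt_v|^k$. Power tolls in the Catalan model had been treated by Fill and Kapur \cite{fk}. The phase transition conjectured in \cite{dds} was established by Abraham, Delmas and Nassif \cite{adn}. In the finite variance case, small tolls are covered by Janson \cite{j}, and all complex powers by Fill and Janson \cite{fj} and Fill, Janson and Wagner \cite{fjw}.

All these results go from the tree to its costs. This passage discards the genealogy: the measure lists the sizes of the subtrees without saying which one lies inside which. For instance, it is unchanged when two subtrees of equal size are exchanged. We determine when the genealogy can be restored.

\subsection{Main results on recovery in the Catalan model}
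The uniform full binary tree $\tn$ with $n$ leaves converges after scaling to the Brownian tree $\ct$, see Aldous \cite{a}. In this limit nothing is lost. We prove in Theorem \ref{theo:brown} that, almost surely, for every binary continuum tree $\ct'$,
\[
Z_k(\ct')=Z_k(\ct)\ \text{ for all }k\geq1
\qquad\Longrightarrow\qquad
\ct'\text{ is isomorphic to }\ct .
\]
So the joint law of the cost functionals characterizes the Brownian tree. For a tight sequence of random trees whose limit points are binary continuum trees, the invariance principle of \cite{dds} is therefore \emph{equivalent} to convergence towards the Brownian tree, see Corollary \ref{cor:converse}.

For finite $n$, only the part of the tree near the root can be recovered. Let $P_{n,k}$ be the best probability with which one can find, from $\caa_{\tn}$, the genealogy of the nodes having at least $k$ leaves above them. Theorem \ref{theo:threshold} gives
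\[
P_{n,k}\to1\ \text{ if }\ k\gg\frac{n}{\sqrt{\log n}},
\qquad
P_{n,k}\to0\ \text{ if }\ k\ll\frac{n}{\sqrt{\log n}}\cdot
\]
The first statement is achieved by an explicit algorithm.

The logarithm has the following explanation. The sizes met along one branch look like the zero set of a Brownian motion. This set has dimension $1/2$, which is critical for the intersection of two subsets of the line. Two branches share no size in the limit, but they share one with probability of order $1/\log n$ in $\tn$. There are about $(n/k)^2$ pairs of branches at scale $k$.

\begin{rem}
We know of no earlier work on this inverse problem. The closest results concern other data. Almost no tree is determined by its spectrum, see Schwenk \cite{s}, and Matsen and Evans \cite{me} for binary trees. Mossel and Ross \cite{mr} study thresholds for the reconstruction of a random graph from its local neighbourhoods. For continuum trees, see \cite{adg} on the inversion of the cut-tree transform, and \cite{ag} for a characterization of the Brownian tree by a fixed point equation.

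Several classical ideas enter the proofs. Obstructions are obtained by exchanging pieces, as in \cite{s,mr}. The critical role of the index $1/2$ is well known for regenerative sets, see Hawkes \cite{h}. Lemma \ref{lem:sep} uses the usual bound on a hitting probability by a ratio of expected numbers of hits, and Lemma \ref{lem:bern} uses the usual Fourier estimate for Bernoulli convolutions.
\end{rem}

\subsection{Main results on recovery for simply generated trees}
Consider a critical offspring distribution attracted to a stable law of index $\gamma\in(1,2]$. For $\gamma=2$ the limit is again the Brownian tree. Every continuous statistic of the rescaled tree is then well approximated by a polynomial in finitely many cost functionals.

This fails for every $\gamma<2$. By Theorem \ref{theo:stable}, any guess of the stable tree based on $\Phi_\ct$ is wrong with probability one, and the height is not a function of $\Phi_\ct$. The obstruction is different from the one in $\tn$. Branching points now carry infinitely many subtrees, and these can be redistributed between two such points without changing the mass of either. Thus the cost functionals determine the limiting tree if and only if $\gamma=2$.

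\begin{rem}
Two questions are left open. The threshold $n/\sqrt{\log n}$ is proved only in the Catalan model. For $\gamma<2$ our results concern the limiting measure, and we do not treat estimators which use the exact integer sizes in the discrete tree.
\end{rem}

\subsection{Organization of the paper}
Section \ref{sec:not} introduces the trees and their measures, and Section \ref{sec:main} states the results. Section \ref{sec:prelim} contains a deterministic uniqueness criterion, which is checked for the Brownian tree in Section \ref{sec:brown}. The threshold is proved in Section \ref{sec:threshold} and the stable case in Section \ref{sec:stable}. Two elementary computations are postponed to Section \ref{sec:app}.

\section{Notations}
\label{sec:not}
The letters $c$ and $C$, when they stand for constants, denote positive finite numbers which may change from line to line. We write $f\asymp g$ if $cg\leq f\leq Cg$.

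\subsection{Discrete binary trees}
Let $\tn$ be uniform among the full binary ordered trees with $n$ leaves. (In \cite{dds} the index counts internal nodes.) The \emph{size} $s(v)$ of a node is the number of leaves above it, so that the subtree above $v$ has $2s(v)-1$ nodes. Two nodes are \emph{comparable} if they are equal or if one is an ancestor of the other. The \emph{split} of an internal node is the pair of sizes of its children.

Let $\tn^{\geq k}$ be the tree formed by the nodes of size at least $k$. We view it as an unordered rooted tree whose nodes are labelled by their sizes. We set
\[
P_{n,k}=\max_\Psi\ \P\big(\Psi(\caa_{\tn})=\tn^{\geq k}\big),
\]
where the maximum is over all maps $\Psi$.

\subsection{Real trees and their cost functionals}
Let $\T$ be the set of compact rooted real trees $(\ct,d,\emptyset)$ endowed with a finite measure $\mu$. Two trees are isomorphic, and are identified, if an isometry between them preserves the root and the measure. The Gromov-Hausdorff-Prokhorov topology makes $\T$ a Polish space, see \cite{adh}.

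We write $H(v)=d(\emptyset,v)$ and $\hh(\ct)=\max H$. Let $\ct_v$ be the set of \emph{strict} descendants of $v$. The point $v$ is a leaf if $\ct_v$ is empty. Let $\nu_\ct$ be the image on $(0,\infty)$ of the length measure of $\ct$ by $v\mapsto\mu(\ct_v)$. By Fubini's theorem, the measure considered in \cite{dds} is $\Phi_\ct(dx)=x\,\nu_\ct(dx)$. We set $Z_\beta(\ct)=\int x^\beta\,\nu_\ct(dx)$. For an integer $k\geq1$,
\begin{equation}
\label{eq:Zk}
Z_k(\ct)=\int H(w_1\wedge\cdots\wedge w_k)\,\mu(dw_1)\cdots\mu(dw_k),
\end{equation}
where $\wedge$ denotes the most recent common ancestor. The integrand equals $\min_{i,j}\frac12(H(w_i)+H(w_j)-d(w_i,w_j))$, so $Z_k$ is continuous on $\T$. As $\Phi_\ct$ is finite with bounded support, the objects $\nu_\ct$, $\Phi_\ct$ and
\[
Z(\ct)=(Z_k(\ct),\,k\geq1)
\]
determine each other.

Let $\bt$ be a finite tree. Give its edges the length $1/b$ and put the uniform probability on its nodes. The resulting element $\bar\bt$ of $\T$ satisfies
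\begin{equation}
\label{eq:Zdisc}
Z_k(\bar\bt)=\frac1{b\,|\bt|^k}\sum_{v\in\bt}|\bt_v|^k-\frac1b\cdot
\end{equation}

We call $\ct$ a \emph{continuum tree} if $\mu$ has full support, has no atom and is carried by the leaves. It is \emph{binary} if every $\ct_v$ has at most two connected components and $\ct_\emptyset$ has exactly one.

In a binary continuum tree, a \emph{clade} with base $v$ is a non-empty set $\ct_v$ or one of its components. When $\ct_v$ has two components, we say that this clade is \emph{split} and we call the components its \emph{halves}. The \emph{mass} of a clade is its $\mu$-measure. We denote by $K(\ct)$ the set of masses of all clades.

\subsection{Stable trees}
Fix $\gamma\in(1,2]$ and $\kappa>0$. Let $\N$ be the excursion measure of the L\'evy tree with branching mechanism $\kappa\lambda^\gamma$, and write $\sigma$ for the total mass. Under $\N$, the distribution of $\sigma$ is $c\,x^{-1-1/\gamma}dx$. Given $\sigma$, the tree is obtained from the \emph{stable tree} $\ct^{(\gamma)}$, which has mass one, by multiplying masses by $\sigma$ and distances by $\sigma^{1-1/\gamma}$. The tree $\ct^{(2)}$ is the Brownian tree. It is a.s. a binary continuum tree. See \cite{a,dlg} for these facts.

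We shall use Bismut's decomposition, see \cite[Theorem 4.5]{dlg} and \cite[Theorem 2.1]{ad}. Under the measure $\N^\bullet(d\ct,dw)=\N(d\ct)\mu(dw)$, the height of the marked leaf $w$ is distributed according to the Lebesgue measure on $(0,\infty)$. Given $H(w)=h$, the tree is obtained by grafting trees on the spine $[0,h]$ which joins $\emptyset$ to $w$, as follows.
\begin{itemize}
\item If $\gamma=2$, take a Poisson measure with atoms $(r_i,D_i)$ and intensity $2\kappa\,dr\,\N(dD)$, and graft $D_i$ at height $r_i$.
\item If $\gamma<2$, take a Poisson measure with atoms $(r_i,\Delta_i)$ and intensity $c\,dr\,\Delta^{-\gamma}d\Delta$. Independently for each $i$, graft at height $r_i$ all the atoms of a Poisson measure with intensity $\Delta_i\N$.
\end{itemize}
In both cases, the mass $S_t$ grafted within distance $t$ of $w$ is a stable subordinator of index $1-1/\gamma$, observed up to time $h$.

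\section{Main results}
\label{sec:main}

\subsection{Catalan model}
We begin with the limiting tree. The next theorem is proved in Section \ref{sec:brown}.

\begin{theo}
\label{theo:brown}
The Brownian tree has the following properties.
\begin{enumerate}
\item[(i)] Almost surely, every binary continuum tree $\ct'$ with $Z(\ct')=Z(\ct^{(2)})$ is isomorphic to $\ct^{(2)}$.
\item[(ii)] There is a Borel map $\Psi$ such that a.s. $\Psi(Z(\ct^{(2)}))=\ct^{(2)}$.
\item[(iii)] If $\ct'$ is a random binary continuum tree and $Z(\ct')$ is distributed as $Z(\ct^{(2)})$, then $\ct'$ is distributed as $\ct^{(2)}$.
\end{enumerate}
\end{theo}

\begin{rem}
Almost surely, $\beta\mapsto Z_\beta(\ct^{(2)})$ is finite for $\beta>1/2$ by \cite{dds}, hence analytic there. Up to a constant factor, it is the random analytic function of \cite{fj}. Its restriction to any open interval thus determines the whole Brownian tree.
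\end{rem}

We deduce a converse to the invariance principle. No branching property is assumed.

\begin{cor}
\label{cor:converse}
Let $\bt_n$ be random finite trees and let $b_n\to\infty$. Define $\bar\bt_n$ as in \eqref{eq:Zdisc} with $b=b_n$. Assume that $(\bar\bt_n)$ is tight in $\T$, and that all its limit points are a.s. binary continuum trees. Then $\bar\bt_n$ converges in distribution to $\ct^{(2)}$ if and only if, jointly for all $k\geq1$,
\[
\frac1{b_n|\bt_n|^k}\sum_{v\in\bt_n}|(\bt_n)_v|^k\ \xrightarrow[n\to\infty]{(d)}\ Z_k(\ct^{(2)}).
\]
\end{cor}

\begin{proof}
The condition is necessary by \eqref{eq:Zdisc} and the continuity of $Z$. If it holds, then for the same reasons $Z(\ct')$ is distributed as $Z(\ct^{(2)})$ for every limit point $\ct'$. We conclude with Theorem \ref{theo:brown} (iii).
\end{proof}

For the Brownian tree we have $Z_k\leq Z_1$, and $Z_1$ is a multiple of the area of the Brownian excursion, which has exponential moments. So the condition of Corollary \ref{cor:converse} can be checked by the method of moments.

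We now turn to the discrete tree. The next theorem is proved in Section \ref{sec:threshold}.

\begin{theo}
\label{theo:threshold}
There is a constant $C$ such that, for all $n\geq2$ and $1\leq k\leq n$, with $\lambda=k\sqrt{\log n}/n$,
\[
1-\frac C{\lambda^2}\ \leq\ P_{n,k}\ \leq\ C\Big(\lambda^2+\frac1{\log n}\Big).
\]
The lower bound is achieved by an algorithm which only uses the set of sizes, without multiplicities. The upper bound remains true if $\Psi$ is given the multiset of all splits.
\end{theo}

The last statement shows that tolls depending on the sizes of both children, as in the Colless index, do not move the threshold.

\subsection{Simply generated trees model}
The next theorem and its corollary are proved in Section \ref{sec:stable}.

\begin{theo}
\label{theo:stable}
Let $\gamma\in(1,2)$.
\begin{enumerate}
\item[(i)] For every Borel map $\Psi$, we have $\P\big(\Psi(Z(\ct^{(\gamma)}))=\ct^{(\gamma)}\big)=0$.
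\item[(ii)] The height $\hh(\ct^{(\gamma)})$ is not a.s. equal to a Borel function of $Z(\ct^{(\gamma)})$.
\end{enumerate}
\end{theo}

Consider a non-degenerate offspring distribution with mean one. Assume that the centered sum of $p$ independent copies, divided by some $a_p$, converges in distribution to a variable $Y$ with $\E[e^{-\lambda Y}]=e^{\kappa\lambda^\gamma}$, where $\gamma\in(1,2]$. Let $\tau^{(p)}$ be the corresponding Galton-Watson tree conditioned to have $p$ nodes. Limits are taken along the values of $p$ for which it is defined. Define $\bar\tau^{(p)}$ as in \eqref{eq:Zdisc} with $b=p/a_p$, which tends to infinity. Duquesne's theorem \cite{d}, in the form stated in \cite[Section 7.3]{dds}, implies that $\bar\tau^{(p)}$ converges in distribution to $\ct^{(\gamma)}$ in $\T$. The normalized cost functionals are
\[
Z_{k,p}=\frac{a_p}{p^{k+1}}\sum_{v\in\tau^{(p)}}|\tau^{(p)}_v|^k .
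\]
We say that a continuous function $G$ on $\T$ is \emph{predicted by the costs} if, for every $\varepsilon>0$, there are an integer $m$ and a polynomial $Q$ such that
\[
\limsup_{p\to\infty}\P\big(|G(\bar\tau^{(p)})-Q(Z_{1,p},\dots,Z_{m,p})|\geq\varepsilon\big)\leq\varepsilon .
\]

\begin{cor}
\label{cor:GW}
If $\gamma=2$, every continuous function on $\T$ is predicted by the costs. If $\gamma<2$, the height is not.
\end{cor}

\section{Preliminary Lemmas}
\label{sec:prelim}
This section is deterministic.

\begin{lem}
\label{lem:clades}
Let $\ct$ be a binary continuum tree.
\begin{enumerate}
\item[(i)] Two clades are nested or disjoint. The mass is positive on clades and strictly increasing for inclusion.
\item[(ii)] A clade $A$ is split if and only if the masses of its proper subclades are bounded away from $\mu(A)$.
\item[(iii)] Take a strictly monotone sequence of clades whose masses tend to $x>0$. If it increases, its union is a clade of mass $x$. If it decreases, its intersection is, up to one point, a clade of mass $x$. Every clade other than $\ct_\emptyset$ is either a half or the limit of such a decreasing sequence.
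\item[(iv)] The set $K(\ct)$ is the support of $\nu_\ct$ in $(0,\infty)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The first assertion is clear. Clades are non-empty open sets. If $B\subsetneq A$, then $A\setminus B$ contains either a half of $A$ or a ball around the midpoint of the two bases. We conclude because $\mu$ has full support.

(ii) A proper subclade of a split clade lies in one of its halves. A connected clade with base $v$ is the increasing union of the $\ct_u$, as $u$ decreases to $v$ inside this clade.

(iii) A chain contains at most two clades with a given base. So the bases converge monotonically to a point $v$ without reaching it. In the increasing case, the union is a component of $\ct_v$. In the decreasing case, the intersection is $\ct_v\cup\{v\}$, and $\mu(\{v\})=0$. For the last assertion, approximate $\ct_v$ by $\ct_u$ with $u$ increasing to $v$.

(iv) A sequence of clades with masses bounded below has no infinite pairwise disjoint subsequence. By Ramsey's theorem it has a monotone one. Hence $K(\ct)$ is closed in $(0,\infty)$ by (iii), and it clearly carries $\nu_\ct$. Conversely, let $A$ be a clade. Use the approximation from (ii) if $A$ is connected, and the one from (iii) if $A$ is split. It shows that any neighbourhood of $\mu(A)$ contains $\mu(\ct_u)$ for all $u$ in some segment of positive length.
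\end{proof}

We call a binary continuum tree \emph{separated} if it has the following two properties.
\begin{enumerate}
\item[(S1)] Distinct clades have distinct masses.
\item[(S2)] If $A$ is a split clade and $B,C$ are clades with $\mu(B)+\mu(C)=\mu(A)$, then $B$ and $C$ are the two halves of $A$.
\end{enumerate}
In the next statement only one of the two trees is assumed to be separated.

\begin{prop}
\label{prop:unique}
Let $\ct$ and $\ct'$ be binary continuum trees with $\nu_\ct=\nu_{\ct'}$. If $\ct$ is separated, then $\ct$ and $\ct'$ are isomorphic.
\end{prop}

\begin{proof}
By Lemma \ref{lem:clades} (iv), the two trees have the same set $K$ of masses. In particular they have the same total mass, say $1$. For $y\in K$, let $A_y$ be the unique clade of $\ct$ with mass $y$. Consider the following statement.
\begin{quote}
$P(x)$: for each $y\in K\cap(x,1]$, the tree $\ct'$ has a unique clade $A'_y$ of mass $y$. Moreover, for $y,z\in K\cap(x,1]$, we have $A'_y\subset A'_z$ if and only if $A_y\subset A_z$.
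\end{quote}
The statement $P(1)$ is empty. Let $x$ be the infimum of the $x'\geq0$ such that $P(x')$ holds. Then $P(x)$ holds. We assume that $x>0$ and derive a contradiction. As $K$ is closed, the definition of $x$ forces $x\in K$.

\medskip\noindent\emph{1st step: the clades above a clade of mass $x$.}
Let $B'$ be a clade of $\ct'$ with mass $x$. We claim that, for $z\in K\cap(x,1]$,
\begin{equation}
\label{eq:anc}
B'\subset A'_z\iff A_x\subset A_z .
\end{equation}
There is nothing to prove if $x=1$. Otherwise, Lemma \ref{lem:clades} (iii) leaves two cases.

Suppose that $B'$ is a half of $A'_y$. By $P(x)$ and Lemma \ref{lem:clades} (ii), the clade $A_y$ is split. Both $x$ and $y-x$ belong to $K$, so by (S2) they are the masses of the halves of $A_y$. Thus $A_x$ is a half of $A_y$. The two sides of \eqref{eq:anc} now read $A'_y\subset A'_z$ and $A_y\subset A_z$, which are equivalent by $P(x)$.

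Suppose that $B'$ is the limit of a strictly decreasing sequence $A'_{y_i}$. By $P(x)$, the sequence $A_{y_i}$ also decreases. Its limit has mass $x$, so it is $A_x$. The two sides of \eqref{eq:anc} now say that $A'_{y_i}\subset A'_z$, respectively $A_{y_i}\subset A_z$, for large $i$. These are again equivalent.

\medskip\noindent\emph{2nd step: $B'$ is unique.}
Let $B''$ be another clade of $\ct'$ with mass $x$. It is disjoint from $B'$. By \eqref{eq:anc}, $B'$ and $B''$ lie in the same clades of mass larger than $x$. The smallest clade which contains both of them is split, and each of its halves contains only one of them. These halves therefore have mass $x$, so they are $B'$ and $B''$. By the first case above, both halves of $A_{2x}$ have mass $x$. This contradicts (S1).

\medskip\noindent\emph{3rd step: extension below $x$.}
In each tree, a clade of mass at most $x$ lies in a maximal clade of mass at most $x$, by Lemma \ref{lem:clades} (iii). These maximal clades are disjoint, so finitely many of them have mass larger than $x/2$. Choose $\delta\in(0,x/2)$ such that none of them, in either tree, has mass in $(x-\delta,x)$.

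Every clade with mass in $(x-\delta,x]$ then lies in $A_x$, respectively in $B'$. Two such clades cannot be disjoint, since $2(x-\delta)>x$. So they form a chain, ordered by mass. Each of them lies in the same clades of mass larger than $x$ as $A_x$, respectively $B'$. Together with \eqref{eq:anc}, this proves $P(x-\delta)$, which is a contradiction. Hence $P(0)$ holds.

\medskip\noindent\emph{4th step: the metric and the measure.}
The map $A_y\mapsto A'_y$ is a bijection which preserves mass and inclusion. A clade is a half exactly when there is a smallest clade strictly containing it. So the bijection matches the clades $\ct_v$ with the clades $\ct'_{v'}$, and defines a bijection $v\mapsto v'$ between the points which are not leaves. Since $u\mapsto\mu(\ct_u)$ is injective on these points,
\[
d(v,w)=\nu_\ct\big(\{y\in K:\ A_y\text{ contains exactly one of }\ct_v,\ct_w\}\big).
\]
The same formula holds in $\ct'$. Hence $v\mapsto v'$ is a root-preserving isometry between dense subsets, and it extends to the whole trees. The extension maps $\ct_v$ onto $\ct'_{v'}$, which has the same mass. These sets, together with the empty set, form a $\pi$-system which generates the Borel $\sigma$-field. So the extension maps $\mu$ to $\mu'$.
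\end{proof}

\section{Proof of Theorem \ref{theo:brown}}
\label{sec:brown}
In this section $\gamma=2$, and we write $K$ for $K(\ct)$. We first show that sums and differences of masses are rare. We then show that the mass of a small subtree avoids any given rare set.

\begin{lem}
\label{lem:thin}
$\N$-a.e., the sets $K+K$ and $K-K$ have Lebesgue measure zero.
\end{lem}

\begin{proof}
For a leaf $w$, let $R_w$ be the set of masses of the clades which contain $w$. Under $\N^\bullet$, it is contained in the closed range of $(S_t,\,t\leq h)$, that is, in a bounded part of the zero set of a Brownian motion. This gives two properties, which hold $\N$-a.e. for $\mu$-a.e. $w$.

First, by Taylor and Wendel \cite{tw}, $R_w$ has finite Hausdorff measure for the gauge $\sqrt{t\log\log(1/t)}$. So its $1/2$-dimensional Hausdorff measure is zero.

Second, by the law of large numbers, the number $J(t)$ of jumps of $S$ larger than $t$ before time $h$ is $O(t^{-1/2})$. The $\varepsilon$-neighbourhood of $R_w$ therefore has Lebesgue measure at most $2\varepsilon+\int_0^{2\varepsilon}J(t)\,dt\leq C_w\sqrt\varepsilon$, for all $\varepsilon\leq1$.

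Let $w$ and $w'$ have these two properties. Given $\eta\in(0,1)$, cover $R_w$ by intervals $I_j$ with $\sum_j|I_j|^{1/2}\leq\eta$. Then $R_w\pm R_{w'}$ is covered by the sets $I_j\pm R_{w'}$, whose total measure is at most $C_{w'}\eta$. So $R_w\pm R_{w'}$ is negligible.

Finally, take a countable dense set of leaves with these two properties. Each clade contains one of them, so $K$ is the union of the corresponding sets $R_w$.
\end{proof}

\begin{lem}
\label{lem:generic}
The Brownian tree is a.s. separated.
\end{lem}

\begin{proof}
Properties (S1) and (S2) are invariant under scaling, so we may argue under $\N$. Let $K_{\rm s}$ be the countable set of masses of split clades. By Lemma \ref{lem:thin}, the set
\[
F(\ct)=(K-K)\ \cup\bigcup_{j\in\{-1,1,2\}}j^{-1}\big(K_{\rm s}-(K+K)\big)
\]
is $\N$-a.e. Lebesgue negligible. In Bismut's decomposition, let $\ct^i$ be the tree in which $D_i$ has not been grafted. By the Mecke formula for Poisson measures, for a.e. $h$,
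\[
\E\Big[\sum_i\ind_{\{\sigma(D_i)\in F(\ct^i)\}}\Big]
=2\kappa h\ \E\Big[\int_{F(\ct)\cap(0,\infty)}c\,x^{-3/2}\,dx\Big]=0,
\]
where the expectations are conditional on $H(w)=h$. Hence, $\N$-a.e., for $\mu$-a.e. $w$,
\begin{equation}
\label{eq:avoid}
\sigma(D_i)\notin F(\ct^i)\quad\text{for every tree $D_i$ grafted on the spine of $w$.}
\end{equation}
Moreover, the grafting points accumulate at $w$.

Fix such a leaf $w$ and a clade $B$. If $D_i$ is grafted close enough to $w$, then $B\setminus D_i$ is a clade of $\ct^i$, which is split if $B$ is, and
\begin{equation}
\label{eq:shift}
\mu(B)=\mu(B\setminus D_i)+\sigma(D_i)\,\ind_B(w).
\end{equation}
Here $D_i$ is viewed as a subset of $\ct$ which does not contain its grafting point.

Suppose that (S1) fails. Then two disjoint clades $B$ and $C$ have the same mass. Choose $w\in B$ as above. By \eqref{eq:shift}, $\sigma(D_i)\in K(\ct^i)-K(\ct^i)$ for some $i$, which contradicts \eqref{eq:avoid}.

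Now let $A,B,C$ satisfy the hypothesis of (S2), and set $g=\ind_B+\ind_C-\ind_A$. Suppose that $g$ is not $\mu$-a.e. zero. Choose $w$ as above with $g(w)\in\{-1,1,2\}$. By \eqref{eq:shift}, for some $i$,
\[
g(w)\,\sigma(D_i)=\mu(A\setminus D_i)-\mu(B\setminus D_i)-\mu(C\setminus D_i),
\]
which contradicts \eqref{eq:avoid} again. So $g=0$ $\mu$-a.e. Then $B$ and $C$ are disjoint proper subclades of $A$ which cover $A$ up to a null set. They are thus its two halves.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:brown}]
Part (i) follows from Lemma \ref{lem:generic} and Proposition \ref{prop:unique}.

By inner regularity, the law of $\ct^{(2)}$ is carried by a $\sigma$-compact set $\Omega\subset\T$ of separated trees. The map $Z$ is continuous, and it is injective on $\Omega$. So $Z(\Omega)$ is $\sigma$-compact, and the inverse map $\Psi:Z(\Omega)\to\Omega$ is Borel. Extending $\Psi$ by a constant gives (ii).

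Under the hypothesis of (iii), a.s. $Z(\ct')\in Z(\Omega)$. Proposition \ref{prop:unique} then gives $\ct'=\Psi(Z(\ct'))$, and this is distributed as $\ct^{(2)}$.
\end{proof}

\section{Proof of Theorem \ref{theo:threshold}}
\label{sec:threshold}
We use the quantities $p_m\asymp m^{-3/2}$, $u_m\asymp(m+1)^{-1/2}$ and $g(m,x)$ of Section \ref{sec:count}. We set $M=n/k$, so that $\lambda^2=M^{-2}\log n$.

By enlarging $C$, we may assume that $n$ is large. We may also assume that $M\leq\log n$. Indeed, for smaller $k$ the lower bound is trivial. The upper bound then follows from the case $k=\lceil n/\log n\rceil$, since $\tn^{\geq k}$ determines $\tn^{\geq k'}$ for $k'\geq k$.

We fix the resolution $r=\lceil n^{9/10}\rceil$, which is smaller than $k/4$.

\subsection{Two events of high probability}
Let $E_1$ be the event that $v$ and $w$ are comparable whenever $s(v)\geq k$ and $|s(v)-s(w)|\leq r$.

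\begin{lem}
\label{lem:sep}
We have $\P(E_1^c)\leq CM^2/\log n$.
\end{lem}

\begin{proof}
Let $W$ be the number of pairs of distinct nodes having the same size, this size being at least $k/2$. Such nodes are incomparable, so Lemma \ref{lem:count} gives
\[
\E[W]\leq Cn^2\sum_{x\geq k/2}p_x^2\leq CM^2 .
\]

Explore the tree as follows. Initially the root is the only active node. At each step, take the leftmost active node of largest size, reveal its split, and replace it by its children. At any time, given the past, the subtrees above the active nodes are independent and uniform with the revealed sizes. Stop when the two largest active sizes $m\geq m'$ satisfy $m\geq k$ and $m'\geq m-r$.

On $E_1^c$ the exploration stops. To see this, take incomparable nodes $v,w$ with $s(v)\geq k$ and $s(v)-r\leq s(w)\leq s(v)$. Consider the first time at which all the active sizes are at most $s(v)$. Then $v$ is active. Either $w$ or one of its ancestors is active too, and this node differs from $v$ and has size in $[s(w),s(v)]$.

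Given the exploration at the time it stops, count only the pairs with one node above each of the two largest active nodes. By \eqref{eq:green}, the conditional expectation of $W$ is at least
\[
\sum_{m/2\leq x\leq m-r}g(m,x)\,g(m',x)\ \geq\ c\sum_{m/2\leq x\leq m-r}\frac1{m-x+1}\ \geq\ c\log n .
\]
Therefore $c\log n\cdot\P(E_1^c)\leq\E[W]$.
\end{proof}

We call $(a,b,d)$ a \emph{false triple} of nodes if the following conditions hold:
\begin{itemize}
\item the two children of $a$, the node $b$, the sibling of $b$ and the node $d$ all have size larger than $r$;
\item $s(a)=s(b)+s(d)$;
\item $b$ is not a child of $a$.
\end{itemize}
Let $E_2$ be the event that there is no false triple.

\begin{lem}
\label{lem:false}
We have $\P(E_2^c)\leq Cn^{-1/20}$.
\end{lem}

\begin{proof}
Consider a false triple. Let $\crr$ be the subtree spanned by the root and by the at most five nodes listed in the first condition. It has $j$ tips, with $2\leq j\leq5$, and $j-1$ branching nodes. The latter include $a$ and the parent of $b$.

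Cut $\tn$ at the branching nodes of $\crr$, at their children and at $d$. Apart from the branching nodes themselves, this produces two kinds of pieces. There are the $j$ subtrees above the tips, with sizes $x_1,\dots,x_j>r$. There are also $l\leq j$ contexts, in the sense of Section \ref{sec:count}, with sizes $m_1,\dots,m_l\geq0$: one below each branching node, and at most one more due to the cut at $d$.

The way the pieces are assembled, together with the positions of $a,b,d$, ranges over a finite set of patterns which does not depend on $n$. The pattern and the pieces determine the tree and the triple. We have
\begin{equation}
\label{eq:total}
x_1+\dots+x_j+m_1+\dots+m_l=n .
\end{equation}
By \eqref{eq:pu}, the expected number of false triples with a given pattern and given sizes is therefore at most
\begin{equation}
\label{eq:weight}
Cn^{3/2}\prod_{i\leq j}p_{x_i}\prod_{i\leq l}u_{m_i}.
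\end{equation}

The relation $s(b)+s(d)-s(a)=0$ is a linear equation in the sizes of the pieces. The coefficient of a piece is
\[
\ind_{\{\text{above }b\}}+\ind_{\{\text{above }d\}}-\ind_{\{\text{above }a\}}.
\]
We claim that two tips have different coefficients. Since $s(a)$ exceeds $s(b)$ and $s(d)$, each of $b$ and $d$ is either incomparable with $a$ or a strict descendant of $a$.
\begin{itemize}
\item If one of $b,d$ is incomparable with $a$, a tip above it has coefficient at least $1$. A tip above $a$ has coefficient at most $0$.
\item If both descend from $a$ and are comparable, they lie above the same child of $a$. A tip above both has coefficient $1$. A tip above the other child has coefficient $-1$.
\item If both descend from $a$ and are incomparable, the relation forces them to be the children of $a$. This is excluded.
\end{itemize}

So the relation and \eqref{eq:total} determine two of the $x_i$ from the other sizes. We bound the two corresponding factors in \eqref{eq:weight} by $Cr^{-3/2}$. We sum the other factors using $\sum_{x>r}p_x\leq Cr^{-1/2}$ and $\sum_{m\leq n}u_m\leq C\sqrt n$. Each pattern thus contributes at most
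\[
Cn^{3/2}\,r^{-3}\,r^{-(j-2)/2}\,n^{j/2}=Cn^{-1/2}(n/r)^{2+j/2}\leq Cn^{-1/20}. \qedhere
\]
\end{proof}

\subsection{The algorithm and the lower bound}
Let $S$ be the set of sizes in $\tn$. The algorithm returns a tree on $S\cap[k,n]$ rooted at $n$. For $y\in S$ with $k\leq y<n$, let $y^+$ be the smallest element of $S$ larger than $y$. The parent of $y$ is chosen by the following rule.
\begin{enumerate}
\item If $y^+\leq y+r$, the parent is $y^+$.
\item Otherwise, the parent is the integer $x$ such that
\begin{equation}
\label{eq:rule}
x\in S,\qquad x-y\in S,\qquad S\cap[x-r,x)=\emptyset .
\end{equation}
If there is no such $x$, or more than one, the algorithm fails.
\end{enumerate}

We check that the output is $\tn^{\geq k}$ on $E_1\cap E_2$. By $E_1$, each element of $S\cap[k,n]$ is the size of a unique node. Let $b$ be the node of size $y$ and let $a$ be its parent.

In case (1), the node of size $y^+$ is an ancestor of $b$, by $E_1$. As no size lies strictly between $y$ and $y^+$, it is $a$.

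In case (2), we have $s(a)>y+r$. So both children of $a$ have size larger than $r$, and hence smaller than $s(a)-r$. By $E_1$, no node has size in $[s(a)-r,s(a))$. Thus $s(a)$ satisfies \eqref{eq:rule}.

Conversely, let $x$ satisfy \eqref{eq:rule}, and let $a'$ be the node of size $x$. Its children have size smaller than $x-r$, and hence larger than $r$. There is a node $d$ of size $x-y\geq y^+-y>r$. As $(a',b,d)$ is not a false triple, $a'=a$.

Lemmas \ref{lem:sep} and \ref{lem:false} now give $P_{n,k}\geq1-C/\lambda^2$.

\subsection{Crossings and the upper bound}
We may assume that $M$ exceeds a large constant, since the upper bound is otherwise trivial. Let $\mathcal D$ be the multiset of splits of $\tn$. It determines $\caa_{\tn}$. Let $I$ be the set of integers in $[k+2,3k/2]$.

We call $x\in I$ a \emph{crossing} if exactly two nodes have size $x$, if their parents have sizes $x+1$ and $x+2$ in some order, and if their larger children have sizes $x-1$ and $x-2$ in some order. The set of crossings is a function of $\mathcal D$. Let $L$ be its cardinality. A crossing is \emph{straight} if the node with a parent of size $x+1$ has a child of size $x-1$. This can be read from $\tn^{\geq k}$.

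Exchanging the two subtrees of size $x$ at a crossing $x$ is an involution on the set of trees with a given $\mathcal D$. It changes the straightness of $x$. It preserves that of every other crossing, because a node of size $y\neq x$ keeps the sizes of its parent and of its children. Given $\mathcal D$, the straightness indicators are thus uniform on $\{0,1\}^L$. For every map $\Psi$, we get
\begin{equation}
\label{eq:2L}
\P\big(\Psi(\mathcal D)=\tn^{\geq k}\big)\leq\E[2^{-L}].
\end{equation}

Let $N$ be the number of pairs $(v_1,v_2)$ of nodes with a common size $x\in I$ such that, for $i=1,2$, the node $v_i$ has a parent of size $x+i$ and a child of size $x-i$.

\begin{lem}
\label{lem:second}
We have $\E[N]\asymp M^2$ and $\Var(N)\leq C(M^3+M^2\log n)$.
\end{lem}

\begin{proof}
The condition on $v_i$ says that the subtree above its parent belongs to a certain set of trees with $x+i$ leaves. This set has weight $q_i(x)=p_i^2\,p_{x-i}\asymp k^{-3/2}$, in the sense of Section \ref{sec:count}. The nodes under consideration have siblings of size at most $2$, so two of them are incomparable exactly when their parents are. Lemma \ref{lem:count} gives
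\[
\E[N]=\big(1+O(1/M)\big)\,(2n)^2\sum_{x\in I}q_1(x)q_2(x)\asymp M^2 .
\]

Write $N^2$ as a sum over pairs $(v_1,v_2)$ of size $x$ and $(w_1,w_2)$ of size $y$. By the same lemma, the quadruples of pairwise incomparable nodes contribute
\[
\big(1+O(1/M)\big)\E[N]^2=\E[N]^2+O(M^3).
\]

For the other quadruples, we assume by symmetry that $y\leq x$, and we drop the conditions on parents and children. Since $2y>x$, the subtree above $v_i$ contains at most one of $w_1,w_2$. If exactly one of $w_1,w_2$ lies in these two subtrees, the other one is incomparable with $v_1$ and $v_2$. The expected number of such quadruples is at most $Cn^3p_x^2\,p_y\,g(x,y)$. If both lie in these subtrees, the expected number is at most $Cn^2p_x^2\,g(x,y)^2$.

For $y\leq x$ in $I$ we have $g(x,y)\leq C(x-y+1)^{-1/2}$. The sums of the two bounds over $x$ and $y$ are thus at most $CM^3$ and $CM^2\log n$.
\end{proof}

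By Lemma \ref{lem:count}, the probability that three nodes share a size in $I$ is at most $Cn^3k^{-7/2}\leq C/\log n$. Outside this event, $N$ is the number of straight crossings, so $L\geq N$. Chebyshev's inequality and the bound $M\leq\log n$ give
\[
\E[2^{-L}]\leq2^{-cM^2}+C\,\frac{M^3+M^2\log n}{M^4}+\frac C{\log n}
\leq C\Big(\lambda^2+\frac1{\log n}\Big).
\]
With \eqref{eq:2L}, this ends the proof of Theorem \ref{theo:threshold}. \qed

\section{Proofs of Theorem \ref{theo:stable} and Corollary \ref{cor:GW}}
\label{sec:stable}

\subsection{Pooling the subtrees of two branching points}
Let $\gamma<2$. By scaling, a rule which recovers the normalized tree, or its height, from $Z$ yields a rule under $\N$ based on the pair $(\sigma,\nu_\ct)$. The measure $\N$ and the first marginal of $\N^\bullet$ have the same null sets. So we work under $\N^\bullet$, conditionally on $H(w)=h$.

Let $(r_1,\Delta_1)$ and $(r_2,\Delta_2)$ be the two atoms on the spine with the largest values of $\Delta$. Almost surely $r_1\neq r_2$. Pool the trees grafted at these two points. The pool is a Poisson measure with intensity $(\Delta_1+\Delta_2)\N$. Its masses $x_1>x_2>\cdots$ are distinct. By the law of large numbers, $x_i\sim c\,i^{-\gamma}$ for some $c$ depending on $\Delta_1+\Delta_2$.

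Let $\cg$ be the $\sigma$-field generated by all the $(r_i,\Delta_i)$, by the pool, and by the trees grafted at each of the other points. Set $\xi_i=1$ if the tree of mass $x_i$ is grafted at height $r_1$, and $\xi_i=0$ otherwise. Given $\cg$, the $\xi_i$ are independent Bernoulli variables with parameter $\Delta_1/(\Delta_1+\Delta_2)$. The mass grafted at height $r_1$ is
\[
X=\sum_i\xi_ix_i .
\]

The measure $\nu_\ct$ is the sum of the measures $\nu_D$ over all the grafted trees $D$, plus the contribution of the spine. The latter depends only on the total mass grafted at each height. Hence
\begin{equation}
\label{eq:GX}
(\sigma,\nu_\ct)\ \text{ is a function of $\cg$ and $X$.}
\end{equation}

\subsection{Proof of Theorem \ref{theo:stable}}
We first prove (i). Condition on $\cg$ and $X$. By \eqref{eq:GX}, the guess is then a fixed compact real tree $\ct^*$.

Suppose that $\ct$ is isomorphic to $\ct^*$. Then $\{x_i:\xi_i=1\}$ is the set of masses of the components above some branching point of $\ct^*$, one component being omitted (the one which contains the image of $w$). There are countably many choices for the branching point and the omitted component. As the $x_i$ are distinct, the guess can only be right for countably many sequences $\xi$. By Lemma \ref{lem:bern}, the conditional law of $\xi$ has no atom. So the guess is right with probability zero.

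We now prove (ii). Suppose that $\hh(\ct)=\psi(\sigma,\nu_\ct)$ almost everywhere, for some Borel function $\psi$. By the Mecke formula, this identity still holds, for $\N$-a.e. $D$, after an additional tree $D$ is grafted at height $r_j$, where $j=1$ or $2$.

As in \eqref{eq:GX}, the value of $\psi$ on the enlarged tree has the form $\varphi(\cg,D,t)$, where $t$ is the mass now grafted at height $r_1$. The function $\varphi$ does not depend on $j$. We have $t=X+\sigma(D)$ if $j=1$, and $t=X$ if $j=2$.

Let $\ell$ be the sum of $h$ and of the largest height of a tree originally grafted on the spine. It is finite and $\cg$-measurable. If $\hh(D)>\ell$, the enlarged tree has height $r_j+\hh(D)$. Let $f$ be the conditional density of $X$ given $\cg$, which exists by Lemma \ref{lem:bern}. For almost every $(\cg,D)$ with $\hh(D)>\ell$, we get
\begin{align*}
\varphi(\cg,D,t)&=r_1+\hh(D)\quad\text{for a.e. $t$ such that }f(t-\sigma(D))>0,\\
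\varphi(\cg,D,t)&=r_2+\hh(D)\quad\text{for a.e. $t$ such that }f(t)>0 .
\end{align*}
Translations are continuous in $L^1$. So there is $\delta>0$, depending only on $\cg$, such that these two sets of values of $t$ meet in a set of positive measure whenever $\sigma(D)<\delta$. Since $r_1\neq r_2$, this forces $\N(\sigma<\delta,\ \hh>\ell)=0$. But Bismut's decomposition gives, for all $\delta,\ell>0$,
\[
\N\big[\sigma\,\ind_{\{\sigma<\delta,\ \hh>\ell\}}\big]\geq\int_\ell^\infty\P(S_t<\delta)\,dt>0 .
\]
This contradiction proves (ii). \qed

\subsection{Proof of Corollary \ref{cor:GW}}
By \eqref{eq:Zdisc} and the continuity of $G$ and $Z$, the variables $G(\bar\tau^{(p)})$ and $Z_{k,p}$ converge jointly in distribution to $G(\ct^{(\gamma)})$ and $Z_k(\ct^{(\gamma)})$. By the portmanteau theorem, $G$ is predicted by the costs if and only if $G(\ct^{(\gamma)})$ is a limit in probability of polynomials in the $Z_k(\ct^{(\gamma)})$.

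Such limits are exactly the variables which are a.s. equal to a Borel function of $Z(\ct^{(\gamma)})$. Indeed, a Borel function is approximated in probability by continuous functions of finitely many coordinates, and these are approximated by polynomials uniformly on compact sets. We conclude with Theorem \ref{theo:brown} (ii) and Theorem \ref{theo:stable} (ii). \qed

\section{Appendix}
\label{sec:app}

\subsection{Counting formulas in the Catalan model}
\label{sec:count}
Let $c_m=\frac1m\binom{2m-2}{m-1}$ be the number of full binary ordered trees with $m$ leaves. A \emph{context} of size $m\geq0$ is such a tree with $m+1$ leaves, one of which is distinguished. There are $\binom{2m}m$ contexts of size $m$. By Stirling's formula,
\begin{equation}
\label{eq:pu}
p_m:=2\cdot4^{-m}c_m\asymp m^{-3/2},
\qquad
u_m:=4^{-m}\binom{2m}m\asymp(m+1)^{-1/2}.
\end{equation}
A tree with $m$ leaves and a marked node of size $x$ consists of a context of size $m-x$ and a tree with $x$ leaves. So the expected number of nodes of size $x$ in ${\rm T}_m$ is
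\begin{equation}
\label{eq:green}
g(m,x)=\frac{u_{m-x}\,p_x}{p_m}\asymp\Big(\frac mx\Big)^{3/2}(m-x+1)^{-1/2},
\qquad1\leq x\leq m .
\end{equation}

The \emph{weight} of a set $\cf$ of trees with $x$ leaves is $p(\cf)=2\cdot4^{-x}\,{\rm Card}(\cf)$. The set of all such trees has weight $p_x$. The next lemma is a standard computation on fringe subtrees, see for instance \cite{j} for similar formulas.

\begin{lem}
\label{lem:count}
Let $2\leq j\leq4$, and let $\cf_i$ be a set of trees with $x_i$ leaves, for $i\leq j$. The expected number of $j$-tuples of pairwise incomparable nodes of $\tn$, with the subtree above the $i$-th node in $\cf_i$, is
\[
\theta\,(2n)^j\prod_{i\leq j}p(\cf_i).
\]
The factor $\theta$ depends only on $n$, $j$ and $x=\sum_ix_i$. It satisfies $\theta\leq C$ and $|\theta-1|\leq Cx/n$.
\end{lem}

\begin{proof}
If $x>n$, take $\theta=0$. Otherwise, replace each of the $j$ subtrees by a leaf. This gives a tree with $n'=n-x+j$ leaves, together with an ordered list of $j$ distinct leaves. The expectation is thus $n'(n'-1)\cdots(n'-j+1)\,c_{n'}\prod_i{\rm Card}(\cf_i)/c_n$. This is the stated formula, with
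\[
\theta=\frac{n'(n'-1)\cdots(n'-j+1)}{n^j}\cdot\frac{p_{n'}}{p_n}\cdot
\]
As $j\geq2$, we get $\theta\leq C(n'/n)^{j-3/2}\leq C$ from \eqref{eq:pu}. This also gives the last bound when $x>n/2$. When $x\leq n/2$, use $p_{m+1}/p_m=(2m-1)/(2m+2)$.
\end{proof}

\subsection{A lemma on sums of Bernoulli variables}

\begin{lem}
\label{lem:bern}
Let $x_i>0$ satisfy $x_i\sim c\,i^{-\gamma}$, with $\gamma>1$. Let $\xi=(\xi_i,\,i\geq1)$ be independent Bernoulli variables with parameter $q\in(0,1)$. Then $X=\sum_i\xi_ix_i$ has a density, and the conditional law of $\xi$ given $X$ a.s. has no atom.
\end{lem}

\begin{proof}
Constants may depend on $q$ and on the sequence $(x_i)$. For $m\geq0$, set $X_m=\sum_{i>m}\xi_ix_i$.

Let $|t|\geq C_0(m+1)^\gamma$, with $C_0$ large. There are at least $c|t|^{1/\gamma}$ indices $i$ such that $1/2\leq|t|x_i\leq1$, and all of them exceed $m$. Each contributes a factor of modulus at most $1-c$ to the characteristic function of $X_m$ at $t$. This characteristic function is therefore bounded by $\exp(-c|t|^{1/\gamma})$ for such $t$. By Fourier inversion, $X_m$ has a density $f_m\leq C(m+1)^\gamma$.

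For almost every $t$ with $f_0(t)>0$, for all $m$ and all $\eta\in\{0,1\}^m$, we have
\begin{align*}
\P\big((\xi_1,\dots,\xi_m)=\eta\,\big|\,X=t\big)
&=\P\big((\xi_1,\dots,\xi_m)=\eta\big)\,\frac{f_m(t-\sum_{i\leq m}\eta_ix_i)}{f_0(t)}\\
&\leq\max(q,1-q)^m\,\frac{C(m+1)^\gamma}{f_0(t)}\cdot
\end{align*}
The right-hand side tends to $0$ as $m$ goes to infinity, so there is no atom.
\end{proof}

\end{document}
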